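\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\PN}{\mathbf P^N}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemme}[prop]{Lemma}
\newtheorem{remarque}[prop]{Remark}
\newtheorem{question}[prop]{Question}

\title{The Kawaguchi--Silverman conjecture for random Cremona transformations in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider random compositions of finitely many birational maps of $\PN$ defined over $\Qb$, for any $N\geq 2$. We assume only that the semigroup they generate contains a Zariski dense set of linear maps. We prove that almost every well-defined orbit of an algebraic point is Zariski dense, and that its arithmetic degree equals the dynamical degree of the walk. For dominant maps which are not birational, the equality is proved along generic orbits.\\
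We also show that the dynamical degree of such a birational walk exceeds one unless all the maps are linear.
\end{abstract}

\tableofcontents

\section{Introduction}

A basic fact of Diophantine geometry is that an endomorphism of $\PN$ of degree $d$ multiplies the logarithmic Weil height $h$ by $d$, up to a bounded error. For a dominant rational map $f$ only the upper bound remains, since the coordinates of $f(x)$ may have a large common factor. Common factors also appear when $f$ is composed with itself, and they lower the degrees of its iterates. Kawaguchi and Silverman \cite{Si,KS} conjectured that the two losses are asymptotically the same. Put $h^+=\max(1,h)$. The conjecture says that if the orbit of $x\in\PN(\Qb)$ is well defined and Zariski dense, then $h^+(f^n(x))^{1/n}$ converges to $\lim \deg(f^n)^{1/n}$.

The upper bound is known \cite{Si,Ma}. For maps with indeterminacy the lower bound is known in special situations, such as monomial maps \cite{Si}, or under hyperbolicity assumptions on the dynamical degrees (Matsuzawa and Wang \cite{MW}). For an arbitrary map, Matsuzawa and Xie \cite{MX} construct many points for which it nearly holds.\\

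Heights along random compositions were studied by Kawaguchi \cite{Ka}, by Healey and Hindes \cite{HH} and by Hindes \cite{Hi}. Let $N\geq2$ and let $\mu$ be a finitely supported probability measure on the dominant rational self-maps of $\PN$ defined over $\Qb$. Let $X_1,X_2,\dots$ be independent with law $\mu$, and put $S_n=X_n\circ\cdots\circ X_1$. The degree is submultiplicative. As observed in \cite{Hi}, Kingman's theorem therefore gives a number $\delta(\mu)\geq1$, the \emph{dynamical degree} of the walk, such that almost surely (a.s.)
\begin{equation}\label{delta}
\log\delta(\mu)=\lim_{n\to\infty}\frac1n\log\deg S_n=\inf_{n\geq 1}\frac1n\,\E(\log\deg S_n).
\end{equation}
For $x\in\PN(\Qb)$, set $x_0=x$ and $x_n=X_n(x_{n-1})$. The orbit is \emph{well defined} if no $x_{n-1}$ lies in the indeterminacy locus $I(X_n)$. It is \emph{generic} if moreover it visits each proper Zariski closed subset at only finitely many times. The random form of the conjecture is the following.

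\begin{question}\label{question}
For which $\mu$ and $x$ does $h^+(x_n)^{1/n}$ converge a.s. to $\delta(\mu)$?
\end{question}

For morphisms this is treated in the works just cited, and no cancellation occurs there. In the Cremona group cancellation is unavoidable. Degrees and heights may drop at a positive proportion of the steps, and over stretches of unbounded length.

We answer Question \ref{question} in every dimension, with no restriction on the non-linear maps, under one hypothesis. Write $G=\mathrm{PGL}_{N+1}(\Qb)$.
\begin{center}
(L)\quad \emph{The semigroup generated by the support of $\mu$ contains a Zariski dense subset of $G$.}
\end{center}
For instance, the support may consist of arbitrary birational maps together with a symmetric generating set of $\mathrm{SL}_{N+1}(\Z)$. The weight of the linear maps may be as small as one wishes.

\begin{theo}\label{main}
Suppose that $\mu$ is supported on birational maps and satisfies (L). Let $x\in\PN(\Qb)$. Then a.s. on the event that the orbit of $x$ is well defined, this orbit is generic and
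$$\lim_{n\to\infty}h^+(x_n)^{1/n}=\delta(\mu).$$
Moreover, for every $\epsilon>0$ there is a proper Zariski closed set $B_\epsilon\subset\PN$ such that the orbit of every $x\notin B_\epsilon$ is well defined with probability at least $1-\epsilon$.
\end{theo}

The part of this statement which concerns heights does not need the maps to be invertible.

\begin{theo}\label{dominant}
Suppose that $\mu$ is supported on dominant rational maps and satisfies (L). Let $x\in\PN(\Qb)$. Then $h^+(x_n)^{1/n}\to\delta(\mu)$ a.s. on the event that the orbit of $x$ is generic.
\end{theo}

Both results come from a deterministic inequality. Call a triple $T=(t_0,t_1,t_2)\in G^3$ \emph{dense} if $t_1t_0^{-1}$ and $t_2t_0^{-1}$ generate a Zariski dense subgroup of $G$. If $K$ is a number field, \emph{almost all} $y\in\PN(K)$ will mean all $y$ outside some proper Zariski closed set.

\begin{theo}\label{key}
There is a constant $C_N$ with the following property. Put
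$$\psi(d)=\exp\big(C_N(\log\log 16d)^{N-1}\big).$$
Let $T_1,\dots,T_{N-1}$ be dense triples, $F$ a dominant rational self-map of $\PN$ of degree $d$, and $K$ a number field. Then for almost all $y\in\PN(K)$,
$$\max_{a\in T_1\cdots T_{N-1}}h\big(F(ay)\big)\;\geq\;\frac{d}{\psi(d)}\,h(y).$$
\end{theo}

Thus a rational map multiplies the height by $d^{1-o(1)}$ at one of $3^{N-1}$ translates of the point. The linear maps which give these translates do not depend on $F$.

Finally, the common value in Theorem \ref{main} is never trivial. For $N=2$, exponential growth of degrees along non-elementary walks is due to Maher and Tiozzo \cite{MT}.

\begin{theo}\label{positive}
Under the assumptions of Theorem \ref{main}, $\delta(\mu)>1$ unless $\mu$ is supported on $G$.
\end{theo}

\begin{remarque}
A Dirac mass does not satisfy (L), so we obtain nothing about the conjecture for a single map. On the other hand the results are unconditional. They use neither Vojta's conjecture nor any information on the higher dynamical degrees.
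\end{remarque}

\subsection{Outline of the paper}

Section \ref{examples} describes the mechanism on two examples.

Section \ref{prelim} collects the tools: Siu's inequality for nef classes, and the estimates of Becker and Breuillard \cite{BB} for random walks on $G$.

In Section \ref{volume} we prove Theorem \ref{key}. We average the pull-back of a hyperplane by $F$ over finitely many linear maps and bound the volume of the result from below.

In Section \ref{transience} we show that subvarieties are transient for birational walks. This gives the assertions of Theorem \ref{main} which do not involve heights.

Section \ref{proofs} contains the proofs of Theorems \ref{dominant} and \ref{main}. The main step is to pass from one good translate to a probability close to one.

Theorem \ref{positive} is proved in Section \ref{degrees}.

\section{Examples}\label{examples}

\subsection{Example 1}
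Let $\sigma[u:v:w]=[vw:uw:uv]$. If $z$ has large pairwise coprime integer coordinates of comparable size, then $y=\sigma(z)$ has height about $2h(z)$, while $\sigma(y)=z$. So this quadratic map divides the height by about $2$ on a Zariski dense set.

Let now $F$ be any plane Cremona map of degree $d$, let $H$ be the class of a line, and put $\theta=F^*H/d$. Then $\theta^2=d^{-2}$ is very small. Suppose that $a\in G$ satisfies $a^{-1}I(F)\cap I(F)=\emptyset$. Then $\theta\cdot a^*\theta=1$, so the average of $\theta$ and $a^*\theta$ has self-intersection at least $1/2$. Lemma \ref{height} below gives
$$\max\big(h(F(y)),h(F(ay))\big)\geq\frac d8\,h(y)$$
for almost all $y\in\mathbf P^2(K)$.

This cannot be applied directly to $F=S_n$. A linear word which moves $I(S_n)$ off itself may need length of order $n$, and the walk is very unlikely to produce such a word. We have to work with linear words whose length is independent of $F$.

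\subsection{Example 2}
Let $F$ be a birational monomial map of $\PN$ of degree $d$, and let $a$ be diagonal. Then $F\circ a=a'\circ F$ with $a'$ diagonal, so $a^*\theta=\theta$. Averaging over diagonal maps leaves the volume equal to $d^{-N}$. This is why the triples in Theorem \ref{key} are required to generate a large group.

\section{Preliminaries}\label{prelim}

\subsection{Nef classes and heights}

A \emph{model} is a smooth projective variety with a birational morphism to $\PN$. A \emph{class} is a $\mathbb Q$-divisor class on a model, identified with its pull-backs to higher models. Nefness, bigness and intersection numbers do not depend on the model. We write $H$ for the hyperplane class. The group $G$ acts on classes by pull-back, and it preserves $H$ and all intersection numbers.

Let $F$ be dominant of degree $d$. On a model which resolves $F$, the class $F^*H$ is base point free. It equals $dH-E$, where $E$ is effective and lies over $I(F)$. For a finite family $A$ of elements of $G$, repetitions being allowed, put
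$$\theta_A=\frac1{d\,|A|}\sum_{a\in A}(F\circ a)^*H.$$
The class $\theta_A$ is nef, $H-\theta_A$ is effective, and $\theta_A\cdot H^{N-1}=1$. Replacing the factors by $H$ one at a time, we see that
\begin{equation}\label{atmostone}
\text{any product of $N$ classes of the form $\theta_A$ or $H$ lies in $[0,1]$.}
\end{equation}

\begin{theo}[Siu; see {\cite[Theorem 2.2.15]{La}}]\label{siu}
Let $\xi,\gamma$ be nef $\mathbb Q$-divisors on a projective variety of dimension $m$. If $\xi^m>m\,\xi^{m-1}\cdot\gamma$, then $\xi-\gamma$ is big.
\end{theo}

This theorem has been applied to degrees of iterates by Dang \cite{Da}, and bigness is the source of the lower bounds for heights in \cite{MW,MX}. We need two standard consequences.

\begin{lemme}\label{reverse}
Let $1\leq j<N$ and let $\alpha,\gamma,\xi$ be nef classes. Write $\langle\,\cdot\,\rangle$ for the intersection number of $j+1$ classes with $H^{N-j-1}$. Then
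$$\langle\xi^{j+1}\rangle\,\langle\alpha^j\gamma\rangle\leq(j+1)\,\langle\xi^j\gamma\rangle\,\langle\alpha^j\xi\rangle.$$
\end{lemme}

\begin{proof}
Restrict the classes to the preimage of a general linear subspace of dimension $j+1$. This preimage is irreducible by Bertini's theorem. Let $t>0$ be rational with $t(j+1)\langle\xi^j\gamma\rangle<\langle\xi^{j+1}\rangle$. Then the restriction of $\xi-t\gamma$ is big, so $t\langle\alpha^j\gamma\rangle\leq\langle\alpha^j\xi\rangle$. Take the supremum over $t$. If there is no such $t$, then $\langle\xi^{j+1}\rangle=0$ and there is nothing to prove.
\end{proof}

\begin{lemme}\label{height}
Let $K$ be a number field. For almost all $y\in\PN(K)$,
$$\max_{a\in A}h(F(ay))\geq\frac{\theta_A^N}{2N}\,d\,h(y).$$
\end{lemme}

\begin{proof}
Since $F$ is dominant, $\theta_A^N>0$. Choose a rational $\kappa$ with $\theta_A^N/(2N)<\kappa<\theta_A^N/N$. By (\ref{atmostone}) and Theorem \ref{siu}, the class $\theta_A-\kappa H$ is big, so a multiple of it is effective. The height attached to an effective divisor is bounded below outside its support \cite[Theorem B.3.2]{HS}. Hence, outside a proper closed set,
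$$\frac1{d\,|A|}\sum_{a\in A}h(F(ay))\geq\kappa\,h(y)-O(1).$$
This gives the lemma when $h(y)$ is large. The remaining points of $\PN(K)$ are finite in number by Northcott's theorem.
\end{proof}

\subsection{Random walks on the linear group}

We call a finitely supported probability measure on $G$ \emph{aperiodic} if its support lies in no coset $gL$ of a proper algebraic subgroup $L$. A \emph{form} is a homogeneous polynomial in the matrix entries. The zero set in $G$ of a non-zero form of degree $e$ has degree $O(e)$ in any fixed embedding of $G$.

\begin{theo}[Becker--Breuillard {\cite[Corollary 1.2, Theorem 1.3, Corollary 1.5]{BB}}]\label{bb}
Let $\nu$ be aperiodic, and let $\Gamma$ be the group generated by its support.
\begin{enumerate}
\item There is $\rho<1$ such that the operator defined by $\nu$ on $\ell^2(\Gamma/\Lambda)$ has norm at most $\rho$, for every subgroup $\Lambda\leq\Gamma$ which is not Zariski dense.
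\item As $\ell\to\infty$, $\nu^{*\ell}(\{P=0\})$ tends to $0$ uniformly over the non-zero forms $P$ of a given degree.
\item Let $\Sigma\subset G$ be a finite symmetric set which contains $1$ and generates a Zariski dense subgroup. If a non-zero form of degree $e$ vanishes on $\Sigma^m$, then $m\leq C\log(1+e)$, where $C$ depends only on $N$.
\end{enumerate}
\end{theo}

Apply the second item to the forms $g\mapsto P(gy)$. We obtain, for every proper closed set $Z\subset\PN$,
\begin{equation}\label{point}
\sup_{y\in\PN(\Qb)}\nu^{*\ell}(\{g;\ gy\in Z\})\underset{\ell\to\infty}{\longrightarrow}0.
\end{equation}

The next lemma says that Zariski density is generic. We deduce it from escape from subvarieties, by the argument of Aoun \cite[Section 7]{Ao}.

\begin{lemme}\label{densetriple}
Let $\nu$ be aperiodic and let $t_0,t_1,t_2$ be independent with law $\nu^{*\ell}$. Then $(t_0,t_1,t_2)$ is dense with probability tending to $1$ as $\ell\to\infty$.
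\end{lemme}

\begin{proof}
By \cite[Lemma 6.8]{Br}, the pairs which do not generate a Zariski dense subgroup lie in a proper subvariety of $G\times G$. So they are zeros of a non-zero bihomogeneous polynomial $P(g,g')$. Let $P_0(g)$ be a non-zero coefficient of $P$, viewed as a polynomial in $g'$. Given $t_0$, Theorem \ref{bb}(2) shows that $P_0(t_1t_0^{-1})\neq0$ with probability $1-o(1)$. Given such $t_0$ and $t_1$, it shows that $P(t_1t_0^{-1},t_2t_0^{-1})\neq0$ with probability $1-o(1)$.
\end{proof}

\begin{lemme}\label{reduction}
If $\mu$ satisfies (L), there is $r\geq1$ such that $p=\mu^{*r}(G)$ is positive and the measure $\nu=\mu^{*r}(\,\cdot\mid G)$ is aperiodic.
\end{lemme}

\begin{proof}
Let $\Delta_r$ be the intersection of $G$ with the support of $\mu^{*r}$. We consider only those $r$ for which it is non-empty. The union $\Delta$ of these sets is a Zariski dense semigroup. Let $L_r$ be the Zariski closure of the group generated by $\Delta_r^{-1}\Delta_r$. We must find $r$ with $L_r=G$.

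For $c\in\Delta_{r'}$, both $c\Delta_r$ and $\Delta_rc$ lie in $\Delta_{r+r'}$. Hence
$$L_r\subset L_{r+r'}\qquad\text{and}\qquad c^{-1}L_rc\subset L_{r+r'}.$$
Choose $r$ with $\dim L_r$ maximal. The identity component of $L_r$ is then normalized by $\Delta$, hence by $G$. As $G$ is simple, either $L_r=G$ or all the groups $L_r$ are finite.

In the second case their union is a locally finite linear group. It is virtually abelian by the Jordan--Schur theorem. But it contains $(st)^{-1}(ts)$ for all $s,t\in\Delta$, so its Zariski closure contains all commutators and equals $G$. This is a contradiction.
\end{proof}

We keep the notation $r,p,\nu$ for the rest of the paper. Note that $\mu^{*r\ell}\geq p^\ell\nu^{*\ell}$ for every $\ell$.

\section{Volume of an averaged pull-back}\label{volume}

Fix a dominant map $F$ of degree $d$, an integer $1\leq j<N$ and a family $A$ in $G$ with $|A|\leq3^N$. With the notation of Lemma \ref{reverse}, put
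$$\alpha=\theta_A,\qquad c=\alpha^j\cdot H^{N-j}\in(0,1],\qquad q(g)=\langle\alpha^j\,g^*\alpha\rangle\quad(g\in G).$$
One may think of $q(g)$ as a distance from $g$ to the identity. We show that it satisfies a weak triangle inequality, and that it is large outside a hypersurface of controlled degree.

\begin{lemme}\label{triangle}
For all $g,g'\in G$, we have $q(gg')\leq\dfrac{2^N}{c}\max\big(q(g),q(g')\big)$.
\end{lemme}

\begin{proof}
Let $\eta\in(0,1]$ be rational, with $\eta\geq q(g)$ and $\eta\geq q(g')$. Put
$$\beta=g'^*\alpha,\qquad\gamma=(gg')^*\alpha=g'^*g^*\alpha,\qquad\xi=\beta+\eta H.$$
Then $\langle\alpha^j\beta\rangle=q(g')$, $\langle\beta^j\gamma\rangle=q(g)$ and $\langle\beta^jH\rangle=c$. Expanding and using (\ref{atmostone}), we find
$$\langle\xi^{j+1}\rangle\geq(j+1)\eta c,\qquad\langle\xi^j\gamma\rangle\leq q(g)+(2^j-1)\eta\leq2^j\eta,\qquad\langle\alpha^j\xi\rangle\leq2\eta.$$
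Lemma \ref{reverse} gives $q(gg')=\langle\alpha^j\gamma\rangle\leq2^{j+1}\eta/c$. It remains to take the infimum over $\eta$.
\end{proof}

\begin{lemme}\label{general}
There is a non-zero form $R$ of degree at most $2d^{N+1}$ such that $q(g)\geq3^{-N^2}c$ whenever $g\in G$ and $R(g)\neq0$.
\end{lemme}

\begin{proof}
Expanding $\alpha^j$, we find $a_1,\dots,a_j\in A$ such that the integer
$$e=(Fa_1)^*H\cdots(Fa_j)^*H\cdot H^{N-j}$$
satisfies $cd^j\leq e\leq d^j$. Let $\pi:Y\to\PN$ be a model resolving the maps $Fa_i$. For $i\leq j$, let $D_i$ be the pull-back by $Fa_i$ of a general hyperplane. For $j<i\leq N-1$, let $D_i$ be the pull-back by $\pi$ of a general hyperplane.

These linear systems are base point free. So $D_1\cap\dots\cap D_{N-1}$ has pure dimension one and meets the exceptional locus of $\pi$ in a finite set. Its image $\mathcal C\subset\PN$ is a curve of degree at most $e$.

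The coordinates of $Fa_1$ have no common factor. Choose two coprime linear combinations $P_1,P_2$ of them. The set $\{P_1=P_2=0\}$ has codimension two and contains $I(Fa_1)$. The image of $\mathcal C$ under the Veronese embedding of degree $d$ is a curve of degree at most $de$. Let $R(g)$ be its Chow form, evaluated at the two hyperplanes $P_1\circ g$ and $P_2\circ g$. This is a form in $g$ of degree at most $2d^2e\leq2d^{N+1}$. It vanishes at $g\in G$ exactly when $g\mathcal C$ meets $\{P_1=P_2=0\}$. A general translate of a curve misses a given set of codimension two, so $R\neq0$.

Suppose that $R(g)\neq0$. Then $\mathcal C$ misses $I(Fa_1g)$. On a higher model, $(Fa_1g)^*H=dH-E$ with $E$ lying over $I(Fa_1g)$. The supports of $E$ and of the pull-backs of $D_1,\dots,D_{N-1}$ have no common point. Hence
$$(Fa_1g)^*H\cdot D_1\cdots D_{N-1}=de.$$
All the terms in the expansion of $q(g)$ are non-negative. Therefore
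$$q(g)\geq\frac{de}{(d\,|A|)^{j+1}}\geq3^{-N^2}c.\qedhere$$
\end{proof}

\begin{prop}\label{step}
Let $T$ be a dense triple and put $c'=\theta_{AT}^{\,j+1}\cdot H^{N-j-1}$. Then
$$1+\log\frac1{c'}\leq C\,(\log\log16d)\Big(1+\log\frac1c\Big),$$
where $C$ depends only on $N$.
\end{prop}

\begin{proof}
Let $\Sigma=\{t_kt_i^{-1};\ 0\leq i,k\leq2\}$, and let $Q(m)$ be the maximum of $q$ on $\Sigma^m$. We have
$$\theta_{AT}=\frac13\sum_{i}t_i^*\alpha\qquad\text{and}\qquad\langle(t_i^*\alpha)^j\,t_k^*\alpha\rangle=q(t_kt_i^{-1}).$$
Hence $c'\geq3^{-N}Q(1)$.

By Lemma \ref{general} and Theorem \ref{bb}(3), there is an integer $s=O_N(\log\log16d)$ such that $Q(2^s)\geq3^{-N^2}c$. By Lemma \ref{triangle}, $Q(2m)\leq(2^N/c)\,Q(m)$ for every $m$. Applying this $s$ times, we get
$$c'\geq3^{-N-N^2}\,c\,(c/2^N)^s.$$
Taking logarithms gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
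Let $A_1=\{1\}$ and $A_{j+1}=A_jT_j$, so that $|A_j|=3^{j-1}$. Put $c_j=\theta_{A_j}^{\,j}\cdot H^{N-j}$. Then $c_1=1$. Applying Proposition \ref{step} for $j=1,\dots,N-1$, we obtain
$$\log\frac1{\theta_{A_N}^N}\leq(C\log\log16d)^{N-1}.$$
We conclude by Lemma \ref{height}.
\end{proof}

\section{Transience of subvarieties for birational walks}\label{transience}

In this section $\mu$ is supported on birational maps and satisfies (L). For each $f$ in the support, fix a dense open set $U_f\subset\PN$ which $f$ maps isomorphically onto an open set. We say that the orbit is \emph{regular up to time $n$} if $x_{i-1}\in U_{X_i}$ for all $i\leq n$. For $Z\subset\PN$, put
$$u_n(Z)=\p(\text{the orbit is regular up to time $n$ and }x_n\in Z).$$
The following proof adapts the induction on dimension used in \cite{BB} for linear groups. Here the degrees of the subvarieties grow along the walk, and we have to keep track of them.

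\begin{prop}\label{decay}
There are $C,b>0$ such that $u_n(W)\leq C\deg(W)\,e^{-bn}$ for every starting point $x$, every $n$ and every proper irreducible subvariety $W\subset\PN$.
\end{prop}

\begin{proof}
Let $\mathcal W$ be the countable set of proper irreducible subvarieties of $\PN$ over $\Qb$. For $W\in\mathcal W$, let $f^\sharp W$ be the closure of $U_f\cap f^{-1}(W)$, when this set is non-empty. This defines an injective partial map of $\mathcal W$ which preserves dimension. Let $D$ bound the degrees of the maps in the support and of their inverses. By B\'ezout's inequality, $\deg f^\sharp W\leq D^N\deg W$.

Define an operator $M$ on $\ell^2(\mathcal W)$ by
$$M\mathbf 1_{\{W\}}=\sum_f\mu(f)\,\mathbf 1_{\{f^\sharp W\}},$$
where undefined terms are omitted. Each word in the maps $f^\sharp$ acts with norm at most $1$. Suppose that a word of length $r$ composes to $g\in G$. Then the corresponding partial map is a restriction of $W\mapsto g^{-1}W$. Since $G$ is transitive on $\PN$, the stabilizer of each $W$ is a proper algebraic subgroup. So Theorem \ref{bb}(1) gives $\|M^r\|\leq1-p+p\rho<1$. Hence $\|M^m\|\leq C_0\rho_0^m$ for some $C_0$ and some $\rho_0<1$.

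Fix $W$ and $m\leq n$, and put $w=M^m\mathbf 1_{\{W\}}$. If the orbit is regular up to time $n$ and $x_n\in W$, then
$$x_{n-m}\in X_{n-m+1}^\sharp\cdots X_n^\sharp W.$$
This random subvariety is independent of the first $n-m$ steps, and it equals $W'$ with probability $w(W')$. So $u_n(W)\leq\sum_{W'}w(W')\,u_{n-m}(W')$. The Cauchy--Schwarz inequality for the measure $u_{n-m}$ gives
\begin{align*}
u_n(W)^2&\leq\sum_{W',W''}w(W')\,w(W'')\,u_{n-m}(W'\cap W'')\\
&\leq C_0^2\rho_0^{2m}+\max_{W'\neq W''}u_{n-m}(W'\cap W''),
\end{align*}
where $W'$ and $W''$ run over the support of $w$.

We argue by induction on $k=\dim W$. If $k=0$, the last term vanishes and we take $m=n$. Suppose that the statement holds in dimensions less than $k$, with constants $C'$ and $b'$. The components of $W'\cap W''$ have dimension less than $k$. By B\'ezout's inequality, their degrees add up to at most $(D^{Nm}\deg W)^2$. Therefore
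$$u_n(W)^2\leq C_0^2\rho_0^{2m}+C'D^{2Nm}\deg(W)^2\,e^{-b'(n-m)}.$$
Choose $m=\lfloor\eta n\rfloor$, with $\eta>0$ small in terms of $b'$, $D$ and $N$. This gives the statement in dimension $k$.
\end{proof}

\begin{prop}\label{generic}
\begin{enumerate}
\item For every $\epsilon>0$ there is a proper closed set $B_\epsilon$ such that the orbit of every $x\notin B_\epsilon$ is regular for all time with probability at least $1-\epsilon$.
\item For every $x$, a.s. the orbit is either not well defined or generic.
\end{enumerate}
\end{prop}

\begin{proof}
Let $B$ be the complement of $\bigcap_fU_f$. By Proposition \ref{decay}, there is $n_0$ such that $\sum_{n\geq n_0}u_n(B)\leq\epsilon$ for every $x$. The points whose orbit is regular up to time $n_0$, for every choice of the first $n_0$ maps, form a dense open set. Let $B_\epsilon$ be its complement. If regularity first fails at step $n+1$, then $x_n\in B$. This proves (1).

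Let $\Omega$ be the event that either the orbit is not well defined, or $x_n\in U_{X_{n+1}}$ for all large $n$. By (\ref{point}), we can choose $\ell$ such that $\nu^{*\ell}(\{g;\ gy\in B_{1/2}\})\leq1/2$ for every $y$.

Condition on $X_1,\dots,X_n$ and suppose that $x_n$ is defined. With probability at least $p^\ell/2$, the next $r\ell$ maps compose to some $g\in G$ with $gx_n\notin B_{1/2}$. In that case either the orbit stops being defined, or $x_{n+r\ell}=gx_n$. By (1), it follows that
$$\p(\Omega\mid X_1,\dots,X_n)\geq p^\ell/4\qquad\text{for every }n.$$
L\'evy's zero-one law gives $\p(\Omega)=1$.

Finally, fix $n_1$ and $W\in\mathcal W$. Apply Proposition \ref{decay} to the starting point $x_{n_1}$, and then the Borel--Cantelli lemma. A.s., if the orbit is regular from time $n_1$ on, it visits $W$ finitely many times. There are countably many pairs $(n_1,W)$, so (2) follows.
\end{proof}

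\section{Proof of the main theorems}\label{proofs}

Let $\mu$ be supported on dominant maps and satisfy (L). Fix a number field $K$ over which $x$ and these maps are defined. If a rational map $F$ is regular at $y$, then
\begin{equation}\label{upper}
h(F(y))\leq\deg(F)\,h(y)+O_F(1).
\end{equation}
In particular, along a well-defined orbit,
\begin{equation}\label{onestep}
h^+(x_{n+1})\leq C\,h^+(x_n).
\end{equation}
So the upper and lower limits of $h^+(x_n)^{1/n}$ can be computed along the multiples of any fixed integer. To prove Theorem \ref{dominant}, we may therefore replace $\mu$ by $\mu^{*r}$. We assume until the end of that proof that $\mu(G)>0$ and that $\nu=\mu(\,\cdot\mid G)$ is aperiodic.

Let $D$ be the largest degree in the support. By Lemma \ref{height} with $A=\{1\}$, there is $c_0\in(0,1]$ such that $h(f(y))\geq c_0h(y)$ for every $f$ in the support and almost all $y\in\PN(K)$. The maps are dominant, so the preimage of a proper closed set is never dense. Hence for each fixed $n$, almost all $y\in\PN(K)$ satisfy
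\begin{equation}\label{crude}
h(S_n(y))\geq c_0^n\,h(y)\qquad\text{for every possible value of }S_n.
\end{equation}

The proof rests on the following estimate.

\begin{theo}\label{block}
Let $\epsilon>0$. For every large enough $L$ and almost all $y\in\PN(K)$,
$$\p\Big(h(S_L(y))\geq e^{-\epsilon L}\deg(S_L)\,h(y)\Big)\geq1-\epsilon.$$
\end{theo}

\begin{proof}
Let $T_1,\dots,T_{N-1}$ be random triples whose entries are independent with law $\nu^{*\ell}$. By Lemma \ref{densetriple}, we can fix $\ell$ such that
\begin{equation}\label{choice}
\p(\text{some $T_i$ is not dense})<(\epsilon/2)^{3^{N-1}}.
\end{equation}
Put $m=(N-1)\ell$. Let $\tau\geq0$ be the least integer such that $X_{\tau+1},\dots,X_{\tau+m}$ all lie in $G$. Fix $J$ with $\p(\tau>J)\leq\epsilon/2$, and let $L\geq J+m$. On the event $\{\tau\leq J\}$ we can write
$$S_L=F\circ a_1\circ\dots\circ a_{N-1}\circ S_\tau.$$
Here each $a_i$ is the product of $\ell$ consecutive linear steps, and $F$ is the product of the steps after time $\tau+m$. Condition on the set of indices $i\leq L$ with $X_i\in G$, and on the values of the $X_i$ with $i\notin(\tau,\tau+m]$. Then $F$ and $S_\tau$ are fixed, while $a_1,\dots,a_{N-1}$ are independent with law $\nu^{*\ell}$.

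There are finitely many possibilities for $F$, for $S_\tau$, and for dense triples in the support of $\nu^{*\ell}$. So for almost all $y$, the conclusion of Theorem \ref{key} holds at the point $z=S_\tau(y)$ for all of them at once. We also require that (\ref{crude}) holds for $n\leq L$, and that all compositions of at most $L$ steps are defined step by step at $y$. Fix such a $y$, and consider
$$\mathcal E=\Big\{(a_1,\dots,a_{N-1});\ h\big(F(a_1\cdots a_{N-1}z)\big)<\frac{\deg F}{\psi(\deg F)}\,h(z)\Big\}.$$
Let $\eta$ be the conditional probability of $\mathcal E$. Jensen's inequality, applied in each coordinate in turn, gives
$$\p(T_1\times\dots\times T_{N-1}\subset\mathcal E)\geq\eta^{3^{N-1}}.$$
By the choice of $y$, this inclusion is impossible when all the $T_i$ are dense. Comparing with (\ref{choice}), we get $\eta<\epsilon/2$.

Now $\deg S_L\leq D^J\deg F$, $\deg F\leq D^L$ and $h(z)\geq c_0^Jh(y)$. So with probability at least $1-\epsilon$,
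$$h(S_L(y))\geq\frac{(c_0/D)^J}{\psi(D^L)}\,\deg(S_L)\,h(y).$$
The integer $J$ does not depend on $L$, and $\log\psi(D^L)=O((\log L)^{N-1})$. Hence the first factor exceeds $e^{-\epsilon L}$ when $L$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dominant}]
For fixed $L$, let $d_k$ be the degree of $X_{(k+1)L}\circ\dots\circ X_{kL+1}$. The $d_k$ are independent and identically distributed.

By (\ref{upper}), a well-defined orbit satisfies
$$h(x_{kL})\leq d_0\cdots d_{k-1}\,\big(h(x)+O_L(k)\big).$$
The law of large numbers and (\ref{onestep}) give, a.s.,
$$\limsup_{n\to\infty}\frac1n\log h^+(x_n)\leq\frac1L\,\E(\log\deg S_L).$$
Taking the infimum over $L$ and using (\ref{delta}), we obtain the upper bound.

For the lower bound, fix $\epsilon>0$ and take $L$ as in Theorem \ref{block}. Choose a proper closed set $Z$ such that every $y\in\PN(K)\setminus Z$ has positive height, satisfies the conclusion of that theorem, and satisfies (\ref{crude}) for $n=L$. Let $\chi_k$ be the indicator of the event that the orbit is defined up to time $(k+1)L$, that $x_{kL}\notin Z$, and that
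$$h(x_{(k+1)L})<e^{-\epsilon L}d_k\,h(x_{kL}).$$
By Theorem \ref{block}, $\E(\chi_k\mid X_1,\dots,X_{kL})\leq\epsilon$. The law of large numbers for bounded martingale differences gives
$$\limsup_{k\to\infty}\frac1k\sum_{i<k}\chi_i\leq\epsilon\qquad\text{a.s.}$$

If the orbit is generic, then $x_{kL}\notin Z$ for all large $k$. For these $k$, using (\ref{crude}) and $d_k\leq D^L$ when $\chi_k=1$, we have
$$\log h(x_{(k+1)L})-\log h(x_{kL})\geq\log d_k-\epsilon L-\chi_k\,L\log(D/c_0).$$
Sum over $k$ and use (\ref{delta}) and (\ref{onestep}). A.s. on the event that the orbit is generic,
$$\liminf_{n\to\infty}\frac1n\log h^+(x_n)\geq\log\delta(\mu)-\epsilon\big(1+\log(D/c_0)\big).$$
The constants $D$ and $c_0$ do not depend on $\epsilon$. Letting $\epsilon$ tend to $0$ along a sequence ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A regular orbit is well defined. So the theorem follows from Proposition \ref{generic} and Theorem \ref{dominant}.
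\end{proof}

\section{Application to the growth of degrees}\label{degrees}

We first recall two facts about a birational map $F$ of $\PN$.

The irreducible hypersurfaces contracted by $F$ are the components $V$ of the zero divisor of its Jacobian determinant. If $m_V\geq1$ denotes the multiplicity of $V$ in this divisor, then
\begin{equation}\label{jacobian}
\sum_Vm_V\deg V=(N+1)(\deg F-1).
\end{equation}

A hypersurface $\{P=0\}$ of degree $e$ has multiplicity at most $e$ at every point. So its log canonical threshold is at least $1/e$ \cite[Proposition 9.5.13]{La}. The valuation defined by $V$ on the target has log discrepancy $1+m_V$. Hence
\begin{equation}\label{lct}
\mathrm{ord}_V(P\circ F)\leq e(1+m_V)\leq2e\,m_V.
\end{equation}

\begin{proof}[Proof of Theorem \ref{positive}]
Let $f$ be a non-linear map in the support of $\mu$. By (\ref{jacobian}), it contracts an irreducible hypersurface $V_0=\{P=0\}$ onto some subvariety $W$. Let $e=\deg P$. By (\ref{point}), we can fix $\ell$ such that for every $y$,
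$$\nu^{*\ell}\big(\{g;\ gy\in V_0\cup B_{1/2}\}\big)\leq\frac1{8(N+1)}.$$
Put $R=r\ell+1$. We call a positive multiple $k$ of $R$ \emph{good} if the following two conditions hold.
\begin{itemize}
\item[(a)] There is an irreducible hypersurface $V_k$, of degree at least $\frac12\deg S_k$, which $S_k$ maps dominantly to $V_0$.
\item[(b)] For every $n\geq k+R$, the map $X_n\circ\dots\circ X_{k+1}$ contracts $V_0$.
\end{itemize}
These conditions are independent. We bound the probability of each from below.

For (a), fix $F=S_{k-r\ell}$ and let $g$ have law $\nu^{*\ell}$. The divisor of $P\circ g\circ F$ has degree $e\deg F$. A hypersurface $V$ contracted by $F$ occurs in it only if $gF(V)\subset V_0$, and this has probability at most $1/(8(N+1))$. By (\ref{jacobian}) and (\ref{lct}), the contracted part of the divisor has expected degree at most $\frac14e\deg F$. So with probability at least $1/2$, the remaining part has degree at least $\frac12e\deg F$. Since $gF$ is birational, this remaining part is a single reduced irreducible hypersurface, and it dominates $V_0$. Hence (a) has probability at least $p^\ell/2$.

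For (b), fix $y\in W$. By Proposition \ref{generic}(1), the following happens with probability at least $\mu(f)p^\ell/4$. First $X_{k+1}=f$. Then the next $r\ell$ maps compose to some $g\in G$ with $gy\notin B_{1/2}$. Finally, the orbit of $gy$ under the later steps is regular for all time. Each composition of these later steps is then an isomorphism near $gy$, so it preserves the dimension of $gW$. This implies (b).

Let $N_n$ be the number of good times $k\leq n$. We have shown that $\liminf\E(N_n)/n>0$.

If $k$ is good, then $V_k$ is contracted by $S_n$ for every $n\geq k+R$, but not by $S_k$. So the hypersurfaces $V_k$ attached to distinct good times are distinct. Let $s_n$ be the sum of $\deg S_k$ over the good times $k\leq n$. By (\ref{jacobian}),
$$(N+1)\deg S_n\geq\tfrac12\,s_{n-R}\qquad(n\geq R).$$
At each good time $k$ this gives $s_k\geq\big(1+\frac1{2N+2}\big)s_{k-R}$. Consequently
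$$\log\deg S_{n+R}\geq N_n\log\Big(1+\frac1{2N+2}\Big)-O(1).$$
Taking expectations and using (\ref{delta}), we obtain $\delta(\mu)>1$.
\end{proof}

\section{Open problems and questions}

\begin{itemize}
\item In Theorem \ref{dominant}, is a well-defined orbit a.s. generic? The proof of Proposition \ref{decay} uses that birational maps act injectively on subvarieties.

\item Can (L) be replaced by a condition which does not mention linear maps, such as a spectral gap on $\ell^2(\mathcal W)$? Proposition \ref{decay} needs only this gap. In Lemma \ref{triangle}, however, we use that $G$ preserves $H$.

\item Does Theorem \ref{key} hold with $\psi$ bounded?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Ao} R. Aoun, \emph{Transience of algebraic varieties in linear groups -- applications to generic Zariski density}, Ann. Inst. Fourier 63 (2013).

\bibitem{BB} O. Becker and E. Breuillard, \emph{Uniform spectral gaps, non-abelian Littlewood--Offord and anti-concentration for random walks}, arXiv:2512.15364.

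\bibitem{Br} E. Breuillard, \emph{A strong Tits alternative}, arXiv:0804.1395.

\bibitem{Da} N.-B. Dang, \emph{Degrees of iterates of rational maps on normal projective varieties}, Proc. London Math. Soc. 121 (2020).

\bibitem{HH} V. O. Healey and W. Hindes, \emph{Stochastic canonical heights}, J. Number Theory 201 (2019).

\bibitem{Hi} W. Hindes, \emph{Dynamical and arithmetic degrees for random iterations of maps on projective space}, Math. Proc. Cambridge Philos. Soc. 171 (2021).

\bibitem{HS} M. Hindry and J. H. Silverman, \emph{Diophantine geometry: an introduction}, Springer, 2000.

\bibitem{Ka} S. Kawaguchi, \emph{Canonical heights for random iterations in certain varieties}, Int. Math. Res. Not. (2007).

\bibitem{KS} S. Kawaguchi and J. H. Silverman, \emph{On the dynamical and arithmetic degrees of rational self-maps of algebraic varieties}, J. Reine Angew. Math. 713 (2016).

\bibitem{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

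\bibitem{MT} J. Maher and G. Tiozzo, \emph{Random walks, WPD actions, and the Cremona group}, Proc. London Math. Soc. 123 (2021).

\bibitem{Ma} Y. Matsuzawa, \emph{On upper bounds of arithmetic degrees}, Amer. J. Math. 142 (2020).

\bibitem{MW} Y. Matsuzawa and L. Wang, \emph{Arithmetic degrees and Zariski dense orbits of cohomologically hyperbolic maps}, Trans. Amer. Math. Soc. 377 (2024).

\bibitem{MX} Y. Matsuzawa and J. Xie, \emph{Arithmetic degree and its application to Zariski dense orbit conjecture}, J. London Math. Soc. (2025).

\bibitem{Si} J. H. Silverman, \emph{Dynamical degree, arithmetic entropy, and canonical heights for dominant rational self-maps of projective space}, Ergodic Theory Dynam. Systems 34 (2014).

\end{thebibliography}

\end{document}
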